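\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Bakry--\'Emery inequality for even functions]
{The Bakry--\'Emery inequality for even functions on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the best constant in the integrated Bakry--\'Emery inequality for even functions on $\mathbb S^{d-1}$ equals $d+2\log d+\log\log d+O(1)$. The logarithmic gain persists on every closed manifold of positive Ricci curvature whose spectral gap exceeds the Lichnerowicz bound by a fixed factor. The main tool is a dimension-free inequality of Hardy type, which we derive by means of the needle decomposition of \cite{Kl}.
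\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$ with $\Ric\ge(n-1)g$, and let $\mu$ be its normalised volume. A classical inequality of Bakry and \'Emery \cite{BE} says that
\begin{equation}\label{BE}
\int_M f\,\Gamma_2(\log f)\,d\mu\ \ge\ \Lambda\int_M f\,|\nabla\log f|^2\,d\mu,
\qquad 0<f\in C^\infty(M),
\end{equation}
holds with $\Lambda=n$, where $\Gamma_2(v)=|\nabla^2v|^2+\Ric(\nabla v,\nabla v)$. The integral on the right is the Fisher information $I(f)$, and \eqref{BE} is equivalent to the decay estimate $I(e^{t\Delta}f)\le e^{-2\Lambda t}I(f)$. We write $\Lambda(M)$ for the best constant in \eqref{BE} and $\alpha(M)$ for the best constant in the logarithmic Sobolev inequality
$$
2\alpha\Ent(f)\le I(f),\qquad \Ent(f)=\int_M f\log\frac{f}{\int_M f\,d\mu}\,d\mu .
$$
If $\lambda_1(M)$ is the first positive eigenvalue of $-\Delta$, then
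\begin{equation}\label{chain}
n\le\Lambda(M)\le\alpha(M)\le\lambda_1(M),
\end{equation}
see \cite[Chapter 5]{BGL}. On the unit sphere these four numbers coincide.

\medskip
\noindent
Here we are concerned with \emph{even} functions on $\mathbb S^{d-1}$, that is, with the constant
$$
\Lambda_d=\Lambda(\mathbb{RP}^{d-1}),\qquad d\ge3 .
$$
This constant governs the range of interactions in the proof by Guillen and Silvestre \cite{GS} that the Fisher information decreases along the Landau equation. It also enters the corresponding result for the Boltzmann equation, see \cite{ISV} and \cite{V}. Its value is an open problem. By \eqref{chain} we have $d-1\le\Lambda_d\le2d$. It was shown in \cite{GS} that $\Lambda_3\ge19/4$, and Ji \cite{Ji} proved that
\begin{equation}\label{Ji}
\Lambda_d\ge d+3-\frac1{d-1},\qquad \Lambda_3\le5.739 .
\end{equation}
The behaviour of the logarithmic Sobolev constant of projective spaces (see \cite{SC}) gives $\Lambda_d\le d+o(d)$. To our knowledge it has not been known whether $\Lambda_d-d$ is bounded.

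\medskip
\noindent
The main theorem of the paper determines $\Lambda_d$ up to a bounded error. Throughout, $c$ and $C$ stand for positive absolute constants which may change from line to line.

\begin{theorem}\label{main}
For all $d\ge3$,
\begin{equation}\label{asymp}
\big|\Lambda_d-d-2\log d-\log\log d\big|\le C .
\end{equation}
\end{theorem}

\begin{remark}
The upper bound is obtained from the functions $\cosh(kx_1)$ with $k^2\approx d\,(2\log d+\log\log d)$. They consist of two antipodal bumps and are far from constant.
\end{remark}

\begin{remark}
We do not compute $\Lambda_d$ exactly for any fixed $d$, and we have not tracked the constant $C$. Thus \eqref{asymp} improves \eqref{Ji} for all sufficiently large $d$, but gives no new numerical information for $d=3$.
\end{remark}

\medskip
\noindent
The term $2\log d$ does not depend on the special geometry of projective space. A spectral gap is enough to produce it.

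\begin{theorem}\label{general}
Let $0<\varepsilon\le1$ and let $M$ be a closed connected manifold of dimension $n\ge2$ such that
\begin{equation}\label{hyp}
\Ric\ge(n-1)g\qquad\text{and}\qquad\lambda_1(M)\ge(1+\varepsilon)\,n .
\end{equation}
Then
\begin{equation}\label{genbound}
\Lambda(M)\ge n+2\log n-C\sqrt{\varepsilon^{-1}\log n}\,.
\end{equation}
\end{theorem}

\begin{remark}
Every spherical space form other than $\mathbb S^n$ satisfies \eqref{hyp} with $\varepsilon=1$. By Theorem \ref{main} the coefficient $2$ in \eqref{genbound} is therefore sharp for each $\varepsilon\in(0,1]$.
\end{remark}

\medskip
\noindent
In the last section we compare $\Lambda(M)$ with $\alpha(M)$. For the latter constant Rothaus \cite{R} proved the bound
$$
\alpha(M)\ge n+\frac{4n}{(n+1)^2}\,\big(\lambda_1(M)-n\big),
$$
which under \eqref{hyp} guarantees only a bounded gain over $n$. The true order of the gain is $\sqrt n$.

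\begin{theorem}\label{LS}
For every $0<\varepsilon\le1$ there is $c_\varepsilon>0$ such that \eqref{hyp} implies
$$
\alpha(M)\ge n-1+c_\varepsilon\sqrt n .
$$
On the other hand, $\alpha(\mathbb{RP}^n)\le n+C\sqrt n$.
\end{theorem}

\begin{remark}
Theorems \ref{main} and \ref{LS} show that $\alpha(\mathbb{RP}^n)-\Lambda(\mathbb{RP}^n)$ is of order $\sqrt n$. So for large $n$ the sharp logarithmic Sobolev inequality on $\mathbb{RP}^n$ does not follow from \eqref{BE}.
\end{remark}

\noindent
The idea of combining the $\Gamma_2$ calculus with a spectral gap goes back to \cite{R}. For even functions on the sphere it was used in \cite{DEL}, \cite{GS} and \cite{Ji}. These papers use the spectral gap of the measure $\mu$, whereas we need a spectral estimate for the measure $f\,d\mu$. When $\log f$ has a given Lipschitz constant, such estimates are known, see \cite{AS} and \cite{CG}. No Lipschitz bound is available in \eqref{BE}, and Corollary \ref{hardy} below replaces it by a weight which depends on the pointwise value of $|\nabla\log f|$.

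\section{Auxiliary statements}

\noindent
Multiplying the metric by $n-1$ divides each of $\Lambda$, $\alpha$ and $\lambda_1$ by $n-1$, and turns the curvature condition into
\begin{equation}\label{norm}
\Ric\ge g .
\end{equation}
All lower bounds will be proved in this normalisation. Integrals without a stated measure are taken over $M$ with respect to $\mu$.

We need the following case of Klartag's localisation theorem \cite[Theorem 1.2]{Kl}. It corresponds to the function $\mathbf 1_E-1/2$. Since this function has no zeros, no needle reduces to a point.

\begin{theorem}\label{needles}
Assume \eqref{norm} and let $E\subset M$ be a Borel set with $\mu(E)=1/2$. Then $\mu=\int\mu_\omega\,d\nu(\omega)$ for a probability measure $\nu$, and for $\nu$-almost every $\omega$ the following holds. The measure $\mu_\omega$ is the image, under a unit speed geodesic, of a probability measure $e^{-V(s)}ds$ on an open interval, where $V$ is smooth and $V''\ge1$. Moreover, $\mu_\omega(E)=1/2$.
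\end{theorem}

\noindent
Let $\gamma$ be the standard Gaussian measure on $\mathbb R$. The increasing map $T$ which sends $\gamma$ to $e^{-V}ds$ satisfies
\begin{equation}\label{contr}
0<T'\le1 .
\end{equation}
This is the one-dimensional case of Caffarelli's theorem \cite{Ca}. To check it, let $p(u)$ and $p_0(u)$ be the densities of $e^{-V}ds$ and of $\gamma$ at their $u$-quantiles. Then $pp''\le-1=p_0p_0''$ on $(0,1)$, so $p-p_0$ has no negative interior minimum. As $p_0$ vanishes at both ends, we get $p\ge p_0$, and $T'=p_0/p$.

\medskip
\noindent
The next lemma is a Hardy inequality on the half-line. For $x\ge0$ and $r\ge1$ we put
$$
Q(x,r)=r\,e^{-r^2/2}+\frac{r^2}4\,e^{-5rx/4}.
$$

\begin{lemma}\label{oneD}
Let $v$, $r$, $z$ be Lipschitz functions on $[0,\infty)$ such that $r$ and $z$ are bounded, $r\ge\max\{1,v'\}$ and $z(0)=0$. Then, with $w=e^{v-x^2/2}$,
\begin{equation}\label{eq:oneD}
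\int_0^\infty Q(x,r(x))\,z^2\,w\,dx\le C\int_0^\infty\Big(z'^2+\frac{r'^2}{r^2}\,z^2\Big)w\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $G(s)=e^{s^2/2}\int_s^\infty e^{-t^2/2}\,dt$. Then $G'=sG-1$ and $G(s)\le\sqrt{2\pi}\,e^{s^2/2}$, and for $s\ge0$ we have $(1+s)G(s)\le3$. For independent variables $x\ge0$, $r\ge1$ define
$$
F=F_1+F_2,\qquad F_1=r\,e^{-r^2/2}\,G(x-r),\qquad F_2=r\,e^{-5rx/4}.
$$
Differentiating in $x$ gives
\begin{equation}\label{F1}
(x-r)F-\partial_xF=r\,e^{-r^2/2}+\Big(x+\frac r4\Big)F_2\ge Q .
\end{equation}
We claim that
\begin{equation}\label{F2}
F^2+r^2(\partial_rF)^2\le C\,Q .
\end{equation}
We have
$$
r\,\partial_rF_1=(1-rx)F_1+r^2e^{-r^2/2},\qquad r\,\partial_rF_2=\Big(1-\frac{5rx}4\Big)F_2 .
$$
Clearly $r^4e^{-r^2}\le CQ$ and $(1+rx)^2F_2^2\le CQ$, so it is enough to estimate $(1+rx)^2F_1^2$. If $x\le r/2$, then
$$
(1+rx)^2F_1^2\le2\pi r^2(1+rx)^2e^{x^2-2rx}\le2\pi r^2(1+rx)^2e^{-3rx/2}\le Cr^2e^{-5rx/4}.
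$$
If $r/2\le x\le r$, then $x^2-2rx\le-3r^2/4$, and the first of these inequalities gives the bound $Cr^6e^{-3r^2/4}$. If $x\ge r$, then $1+rx\le2r^2(1+x-r)$, which gives the bound $Cr^6e^{-r^2}$. Both bounds are at most $Cre^{-r^2/2}$, and \eqref{F2} follows.

Now substitute $r=r(x)$. The function $z^2Fw$ vanishes at zero and at infinity, so
$$
\int_0^\infty\Big(2zz'F+z^2r'\,\partial_rF+z^2\big(\partial_xF+(v'-x)F\big)\Big)w\,dx=0 .
$$
Since $F\ge0$ and $v'\le r$, we obtain from \eqref{F1} and \eqref{F2} that
\begin{multline*}
\int_0^\infty Qz^2w\,dx\le\int_0^\infty\big(2zz'F+z^2r'\,\partial_rF\big)w\,dx\\
\le C\Big(\int_0^\infty Qz^2w\,dx\Big)^{1/2}
\Big(\int_0^\infty\Big(z'^2+\frac{r'^2}{r^2}z^2\Big)w\,dx\Big)^{1/2}.
\end{multline*}
All integrals are finite, so this is \eqref{eq:oneD}.
\end{proof}

\begin{corollary}\label{hardy}
Assume \eqref{norm}. Let $0<f\in C^\infty(M)$ and let $r$, $z$ be Lipschitz functions on $M$ such that
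$$
r\ge\max\{1,|\nabla\log f|\},\qquad\mu\{z>0\}\le\tfrac12,\qquad\mu\{z<0\}\le\tfrac12 .
$$
Then
\begin{equation}\label{eq:hardy}
\int r\,e^{-r^2/2}\,z^2f\le C\int\Big(|\nabla z|^2+\frac{|\nabla r|^2}{r^2}\,z^2\Big)f .
\end{equation}
\end{corollary}

\begin{proof}
The positive and negative parts of $z$ can be treated separately, so let $z\ge0$. We apply Theorem \ref{needles} to a set $E\subset\{z=0\}$ of measure $1/2$. For almost every $\omega$ the functions $r$ and $z$ are differentiable $\mu_\omega$-almost everywhere. We restrict $v=\log f$, $r$ and $z$ to such a needle and compose them with $T$. By \eqref{contr} this gives bounded Lipschitz functions on $\mathbb R$ whose derivatives are dominated by the corresponding gradients. It therefore suffices to prove \eqref{eq:hardy} on $(\mathbb R,\gamma)$, assuming that $r\ge\max\{1,|v'|\}$ and $\gamma\{z>0\}\le1/2$. Summing over components, we may also assume that $J=\{z>0\}$ is an interval.

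If $0\notin J$, we use Lemma \ref{oneD}, after a reflection if necessary.

If $0\in J$, then $J$ is bounded, and after a reflection $J=(-b,\beta)$ with $0<b\le\beta$. From $\gamma(J)\le1/2$ we get $b<1$ and
$$
b\,e^{-1/2}\le\int_{-b}^0e^{-t^2/2}\,dt\le\int_\beta^\infty e^{-t^2/2}\,dt\le\frac1\beta .
$$
Hence the length $\ell=b+\beta$ of $J$ satisfies $b\ell\le4$. In the variable $y=x+b$ the weight $e^{v-x^2/2}$ is a constant multiple of $e^{v+by-y^2/2}$. So Lemma \ref{oneD} applies with $v+by$ and $r+b$ in place of $v$ and $r$, and it remains to show that
$$
Q(y,r+b)\ge c\,r\,e^{-r^2/2},\qquad0\le y\le\ell .
$$
If $r\le5\ell$, then $rb\le20$, and the first term of $Q$ is large enough. If $r>5\ell$, then $\frac54(r+b)y\le\frac52r\ell\le r^2/2$, and the second term is large enough.
\end{proof}

\medskip
\noindent
From now on we associate with $0<f\in C^\infty(M)$ the quantities
\begin{gather*}
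v=\log f,\qquad X=\nabla v,\qquad H=\nabla^2v,\qquad\rho=|X|,\qquad r=\sqrt{1+\rho^2},\\
\psi=\min\{\rho^2,n\},\qquad S=H+\frac\psi n\,g .
\end{gather*}
The dimension enters through the following lemma.

\begin{lemma}\label{dim}
We have
\begin{equation}\label{eq:dim}
\int|H|^2f\ge\frac12\int|S|^2f+\frac1n\int(\psi-12)\,\rho^2f .
\end{equation}
\end{lemma}

\begin{proof}
Expanding $|S|^2$ and integrating the term containing $\Delta v$ by parts, we get
$$
\int|H|^2f=\int|S|^2f+\frac1n\int\big(2\psi\rho^2-\psi^2+2\langle\nabla\psi,X\rangle\big)f .
$$
On the set $\{\rho^2<n\}$ we have
\begin{equation}\label{gradpsi}
\nabla\psi=2HX=2SX-\frac{2\psi}nX ,
\end{equation}
and $\nabla\psi=0$ almost everywhere outside it. Therefore
$$
\frac2n\langle\nabla\psi,X\rangle\ge-\frac4n\,\psi|S|-\frac4{n^2}\,\psi^2\ge-\frac12|S|^2-\frac{12}{n^2}\,\psi^2 .
$$
Now \eqref{eq:dim} follows from $\psi^2\le\psi\rho^2\le n\rho^2$.
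\end{proof}

\section{Proof of the main result}

\noindent
We put $n=d-1$ and $A_n=2\log n+\log\log n$, and we have to show that $|\Lambda_d-n-A_n|\le C$. Because of \eqref{chain} we may assume that $n$ is large.

\medskip
\noindent
{\it Proof of the lower bound in Theorem \ref{main}}.

\medskip
\noindent
Let $M\subset\mathbb R^{n+1}$ be the sphere of radius $R=\sqrt{n-1}$, so that $\Ric=g$, and let $f$ be even. Consider the Lipschitz map
$$
Z:M\to\mathbb R^{n+1},\qquad Z(x)=X(x)+\frac{\psi(x)}n\,x .
$$
It is odd, and $\rho^2\le|Z|^2\le2\rho^2$. Its derivative along a tangent vector $e$ is
$$
\partial_eZ=Se+\Big(\frac{\partial_e\psi}n-\frac{\langle X,e\rangle}{R^2}\Big)x .
$$
By \eqref{gradpsi} we have $R|\nabla\psi|/n\le2|S|+2\rho/\sqrt n$. Also $\nabla r=HX/r$, which gives $|\nabla r|\le|S|+\psi/n\le|S|+\rho/\sqrt n$. Consequently
$$
|\nabla Z|^2+\frac{|\nabla r|^2}{r^2}\,|Z|^2\le C\Big(|S|^2+\frac{\rho^2}n\Big).
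$$
Each coordinate of $Z$ is odd and is thus admissible in Corollary \ref{hardy}. Summing \eqref{eq:hardy} over the coordinates, we find
$$
\int r\,e^{-r^2/2}\rho^2f\le C\int|S|^2f+\frac Cn\int\rho^2f .
$$
Together with \eqref{eq:dim} this yields
\begin{equation}\label{pointwise}
n\int|H|^2f\ge\int\big(\psi+c\,n\,r\,e^{-r^2/2}-C\big)\rho^2f .
\end{equation}
We now estimate the bracket pointwise. If $r^2\ge A_n$, then $\psi\ge A_n-1$. Otherwise let $s=A_n-r^2>0$. Then $\psi=A_n-1-s$ and $\log n\le A_n\le r^2(1+s)$, so that
$$
\psi+c\,n\,r\,e^{-r^2/2}=A_n-1-s+\frac{c\,r\,e^{s/2}}{\sqrt{\log n}}
\ge A_n-1-s+\frac{c\,e^{s/2}}{\sqrt{1+s}}\ge A_n-C .
$$
Thus the right hand side of \eqref{pointwise} is at least $(A_n-C)I(f)$. Since $\Gamma_2(v)=|H|^2+\rho^2$, going back to the unit sphere gives
$$
\Lambda_d\ge(n-1)\Big(1+\frac{A_n-C}n\Big)\ge n+A_n-C .
$$

\medskip
\noindent
{\it Proof of the upper bound in Theorem \ref{main}}.

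\medskip
\noindent
Here we work on the unit sphere $\mathbb S^n$. The coordinate $t=x_1$ satisfies $|\nabla t|^2=1-t^2$ and $\nabla^2t=-tg$, and its distribution under $\mu$ has a density bounded by $C\sqrt n$. For $k=a\sqrt n>0$ let
$$
f=\cosh kt,\qquad N=\int f=\int e^{kt},\qquad m_j=\frac1N\int t^je^{kt}\ge0 .
$$
Integrating $\Delta e^{kt}$ and $\dv(te^{kt}\nabla t)$ over the sphere, we get
\begin{equation}\label{moments}
n\,m_1=k(1-m_2),\qquad(n+1)\,m_2=1+k(m_1-m_3)\le1+a^2 .
\end{equation}
As $\partial_k\log N=m_1$, integration in $k$ shows that
\begin{equation}\label{logN}
\frac{a^2}2\Big(1-\frac{1+a^2}n\Big)\le\log N\le\frac{a^2}2 .
\end{equation}
For $v=\log\cosh kt$ we have $v'=k\tanh kt$ and $v''=k^2\cosh^{-2}kt$. Hence $tv'v''\ge0$ and
$$
|\nabla^2v|^2=v''^2(1-t^2)^2-2tv'v''(1-t^2)+nt^2v'^2\le v''^2+nk^2t^2 .
$$
Moreover, $f|\nabla v|^2\ge k^2\big((1-t^2)f-1\big)$. It follows that
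$$
\int|\nabla^2v|^2f\le Ck^3\sqrt n+k^2(1+a^2)N,\qquad I(f)\ge k^2\big((1-m_2)N-1\big).
$$
We choose $a^2=A_n$. Then $N\ge c\,n\sqrt{\log n}$ by \eqref{logN}, and so $k\sqrt n=an\le CN$. We conclude that
$$
\Lambda_d\le n-1+\frac{A_n+C}{1-m_2-N^{-1}}\le n+A_n+C .
$$
Theorem \ref{main} is proved.

\section{Manifolds with $\lambda_1\ge(1+\varepsilon)n$}

\noindent
After rescaling, \eqref{hyp} gives \eqref{norm} and $\lambda_1\ge1+\varepsilon$. We write $B=\Ric-g\ge0$ and
$$
D=\int\Gamma_2(v)f-I(f)=\int\big(|H|^2+B(X,X)\big)f .
$$
The oddness of $Z$ is now replaced by the inequality
\begin{equation}\label{hodge}
\int\big(|\nabla W|^2+B(W,W)\big)\ge\varepsilon\int|W|^2 ,
\end{equation}
valid for all Lipschitz vector fields $W$. To see it, recall that $\int(|\nabla W|^2+\Ric(W,W))$ is the quadratic form of the Hodge Laplacian, which splits over gradients and divergence-free fields. On gradients it is at least $\lambda_1\int|W|^2$. If $\dv W=0$, then
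$$
\int\Ric(W,W)=-\int\nabla_iW^j\,\nabla_jW^i\le\int|\nabla W|^2 ,
$$
so the form is at least $2\int|W|^2$.

\begin{lemma}\label{small}
There is an absolute constant $C_1>0$ such that for all $a\ge1$
$$
\int_{\{\rho\le a\}}\rho^2f\le\exp\Big(\frac{a^2}2+\frac{C_1a}{\sqrt\varepsilon}\Big)\,D .
$$
\end{lemma}

\begin{proof}
Let $\sigma=\min\{\rho,(2a-\rho)_+\}$, so that $|\nabla\sigma|\le|H|$. Let $\tau\ge0$ be a median of $U=\sigma\sqrt f$ and put $L=4a/\sqrt\varepsilon$. We first show that
\begin{equation}\label{median}
\tau^2\le6\,\varepsilon^{-1}e^{2L}D .
\end{equation}
We may assume that $\tau>0$. Define
$$
\phi=\min\Big\{1,\Big(1+\frac1L\log\frac U\tau\Big)_+\Big\},\qquad W=\phi\,\frac X\rho ,
$$
both being zero where $U\le\tau e^{-L}$. On the set $\{\phi>0\}$ we have
$$
\rho<2a\qquad\text{and}\qquad\rho^{-2}\le\sigma^{-2}\le\tau^{-2}e^{2L}f .
$$
In particular, $W$ is Lipschitz. On the same set $|\nabla\phi|\le(a+|H|/\sigma)/L$, and hence
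$$
|\nabla W|^2+B(W,W)\le|\nabla\phi|^2+\frac{|H|^2+B(X,X)}{\rho^2}
\le\frac\varepsilon8+\frac{2e^{2L}}{\tau^2}\big(|H|^2+B(X,X)\big)f .
$$
Since $|W|=1$ on a set of measure at least $1/2$, inequality \eqref{hodge} gives $\varepsilon/2\le\varepsilon/8+2\tau^{-2}e^{2L}D$. This proves \eqref{median}.

Next we apply Corollary \ref{hardy} to $z=(\sigma-\tau f^{-1/2})_+$, which is positive only where $U>\tau$. On that set $\rho<2a$, and so
$$
|\nabla z|^2f\le2|H|^2f+2a^2\tau^2,\qquad z\le r,\qquad|\nabla r|\le|H| .
$$
The right hand side of \eqref{eq:hardy} is therefore at most $C(D+a^2\tau^2)$. On $\{\rho\le a\}$ we have $re^{-r^2/2}\ge e^{-(1+a^2)/2}$ and $\rho^2f=U^2\le2z^2f+2\tau^2$. Using \eqref{median} we arrive at
$$
\int_{\{\rho\le a\}}\rho^2f\le Ce^{a^2/2}\big(D+a^2\tau^2\big)\le Ce^{a^2/2}\big(1+L^2e^{2L}\big)D .
$$
Since $L\ge4$, the lemma follows.
\end{proof}

\noindent
{\it Proof of Theorem \ref{general}}.

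\medskip
\noindent
Let $\kappa=(C_1+4)/\sqrt\varepsilon$ and $a=\sqrt{2\log n}-\kappa$. If $a<1$, then $2\log n\le C\sqrt{\varepsilon^{-1}\log n}$, and \eqref{genbound} is contained in \eqref{chain}. So let $a\ge1$. Then $a^2\le n$, and Lemma \ref{dim} gives
$$
nD\ge(a^2-12)\,I(f)-a^2\int_{\{\rho\le a\}}\rho^2f .
$$
By the choice of $a$,
$$
a^4\exp\Big(\frac{a^2}2+\frac{C_1a}{\sqrt\varepsilon}\Big)\le e^{a^2/2+\kappa a}\le n .
$$
Lemma \ref{small} now yields $n(1+a^{-2})D\ge(a^2-12)I(f)$. As $D\ge0$, this implies $nD\ge(a^2-13)I(f)$. For the original metric we obtain
$$
\Lambda(M)\ge(n-1)\Big(1+\frac{a^2-13}n\Big)\ge n+a^2-C .
$$
Since $a^2\ge2\log n-2\kappa\sqrt{2\log n}$, this proves \eqref{genbound}.

\section{Proof of Theorem \ref{LS}}

\noindent
We again assume \eqref{norm} and $\lambda_1\ge1+\varepsilon$, and write
$$
\mathcal E(h)=\int|\nabla h|^2,\qquad\delta(h)=\mathcal E(h)-\frac12\Ent(h^2),\qquad\bar h=\int h .
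$$
We use the entropy--energy inequality and Rothaus' lemma (see \cite[Theorem 6.8.1 and Lemma 5.1.4]{BGL}). For $0\ne h\in H^1(M)$ they state that
\begin{gather}
\Ent(h^2)\le\frac n2\,\|h\|_2^2\,\log\Big(1+\frac{4\,\mathcal E(h)}{n\|h\|_2^2}\Big)\le2\,\mathcal E(h),\label{EE}\\
\Ent(h^2)\le\Ent\big((h-\bar h)^2\big)+2\Var(h).\label{Roth}
\end{gather}
Below $c_\varepsilon$ denotes positive constants depending only on $\varepsilon$. Our first aim is the bound
\begin{equation}\label{stab}
\delta(h)\ge c_\varepsilon\Var(h),\qquad0<h\in C^\infty(M).
\end{equation}
The scheme of its proof, a truncation near the constants followed by a monotone flow, is taken from \cite{DEFFL}.

Suppose first that $\Var(h)\le\eta\,\bar h^2$, with $\eta=\eta(\varepsilon)>0$ to be chosen. By homogeneity we may take $h=1+w$ with $\int w=0$. Then
$$
\frac12\Ent(h^2)\le\int\Theta(w),\qquad\Theta(w)=\frac12\big(h^2\log h^2-h^2+1\big).
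$$
Put $w_1=\min\{w,\varepsilon/4\}$ and $w_2=w-w_1$. There is $K=K(\varepsilon)>0$ such that
\begin{equation}\label{Theta}
\Theta(w)\le\Big(1+\frac\varepsilon2\Big)w_1^2+\frac12w_2^2\log w_2^2+Kw_2^2 .
\end{equation}
Indeed, $\Theta(0)=\Theta'(0)=0$ and $\Theta''=2+2\log(1+w)$, so $\Theta(w)\le(1+\varepsilon/4)w^2$ for $w\le\varepsilon/4$. Thus \eqref{Theta} holds in this range and is strict at $w=\varepsilon/4$, hence it also holds for small $w_2$. For $w_2$ bounded away from zero the quotient $(\Theta(w)-\frac12w_2^2\log w_2^2)/w_2^2$ is bounded above.

Since $\int w_1=-\int w_2$ and $\|w_2\|_2^2\le\eta$, the Poincar\'e inequality and \eqref{EE} give
\begin{align*}
\mathcal E(w_1)&\ge(1+\varepsilon)\|w_1\|_2^2-2\|w_2\|_2^2,\\
\mathcal E(w_2)&\ge\frac12\int w_2^2\log w_2^2+\frac12\|w_2\|_2^2\log\frac1\eta .
\end{align*}
We add these and use \eqref{Theta}. With $\eta=e^{-2K-6}$ the result is
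$$
\delta(h)\ge\frac\varepsilon2\|w_1\|_2^2+\|w_2\|_2^2\ge\frac\varepsilon4\Var(h).
$$
If $\Var(h)>\eta\,\bar h^2$, let $h_s=(e^{s\Delta}h^2)^{1/2}$. The norm $\|h_s\|_2$ does not depend on $s$, and by \eqref{norm}
$$
\frac d{ds}\,\delta(h_s)=\frac12\Big(I(h_s^2)-\int h_s^2\,\Gamma_2(\log h_s^2)\Big)\le0 .
$$
As $h_s$ tends to a positive constant, there is $s$ with $\Var(h_s)=\eta\,\bar h_s^2$. Then
$$
\delta(h)\ge\delta(h_s)\ge\frac\varepsilon4\,\frac\eta{1+\eta}\,\|h\|_2^2 ,
$$
and \eqref{stab} is proved.

Now let $h$ be non-constant and put $q=\mathcal E(h)/\Var(h)$. Inequality \eqref{stab} says that $\delta(h)\ge c_\varepsilon\,\mathcal E(h)/q$. On the other hand, we can combine \eqref{Roth} with \eqref{EE} for $h-\bar h$ and with the elementary bound $\log(1+y)\le y-y^2/(2+2y)$, $y\ge0$. This gives
$$
\delta(h)+\Var(h)\ge\frac{2q}{n+4q}\,\mathcal E(h),
$$
where by \eqref{stab} the left hand side is at most $(1+c_\varepsilon^{-1})\delta(h)$. Using the first estimate when $q\le\sqrt n$ and the second when $q>\sqrt n$, we get $\delta(h)\ge c_\varepsilon n^{-1/2}\mathcal E(h)$. For the original metric this means
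$$
\alpha(M)\ge(n-1)\big(1+c_\varepsilon n^{-1/2}\big),
$$
which implies the first assertion of the theorem.

For the second assertion we return to $f=\cosh kt$ on the unit sphere, with $k=a\sqrt n$. We have $I(f)\le na^2N$. Since $\log f\ge kt-\log2$,
$$
\int f\log f=\int e^{kt}\log f\ge N(km_1-\log2).
$$
By \eqref{moments} and \eqref{logN} we obtain
$$
2\Ent(f)\ge a^2N\Big(1-\frac{2(1+a^2)}n-\frac{2\log2}{a^2}\Big).
$$
The choice $a^2=\sqrt n$ gives $\alpha(\mathbb{RP}^n)\le n+C\sqrt n$ for large $n$, and the remaining values of $n$ are covered by \eqref{chain}. Theorem \ref{LS} is proved.

\end{document}
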